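\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\widetilde{\mathfrak{g}}}
\newcommand{\hg}{\widehat{\mathfrak{g}}}
\newcommand{\hn}{\widehat{\mathfrak{n}}}
\newcommand{\hD}{\widehat{\Delta}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\tI}{\widetilde{I}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mc}{\mathcal}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pol}{\mathsf{p}}

\title[Unipotent coordinate rings and minimal affinizations]
{Unipotent coordinate rings and minimal affinizations:
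the Mukhin--Young conjecture and the twisted case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of Mukhin and Young on the characters of least
affinizations of generic parabolic Verma modules in type $F_4$, its last open
type. It follows from an exact description of every minimal affinization of
this type: the dual of the graded limit is cut out of one fixed unipotent
coordinate ring by powers of derivations. This gives defining relations, a
Demazure type character formula and a positive multiplicity formula. Using
character folding, we also classify the minimal affinizations of types
$A_{2n-1}^{(2)}$, $D_{n+1}^{(2)}$, $E_6^{(2)}$, $D_4^{(3)}$, and prove the same
character formulas for them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra with positive roots $\Delta_+$, simple
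roots $\alpha_i$ and fundamental weights $\omega_i$ $(i\in I)$. Outside type
$A$, a simple $U_q(\g)$-module $V_q(\lambda)$ seldom extends to the quantum
loop algebra $U_q(\mathscr L\g)$. In \cite{Cha95}, Chari introduced the minimal
affinizations of $V_q(\lambda)$, which are the smallest simple
$U_q(\mathscr L\g)$-modules of highest weight $\lambda=\sum_i l_i\omega_i$. If
the Dynkin diagram is a line, there is only one up to isomorphism of
$U_q(\g)$-modules \cite{Cha95,CP95,CP96}. We denote it by $L_q(\lambda)$.

In \cite{MY14}, Mukhin and Young extended this notion to infinite-dimensional
modules. For types $ABCFG$ they conjectured a product formula for the character
of the least affinization of a generic parabolic Verma module
\cite[Conjectures 6.1 and 6.3]{MY14}. By \cite[Corollary 5.6]{MY14}, the
conjecture reduces to the following statement. If $\emptyset\ne J\subset I$,
$l_i=0$ for $i\notin J$, and $l_j\to\infty$ for $j\in J$, then
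\begin{equation}\label{eq:MY}
 \lim e^{-\lambda}\ch L_q(\lambda)
 =\prod_{\beta\in\Delta_+}
  \left(\frac1{1-e^{-\beta}}\right)^{\max_{s\in J}[\beta]_s},
\end{equation}
where $\beta=\sum_s[\beta]_s\alpha_s$.

Naoi \cite{Nao13} proved \eqref{eq:MY} for types $ABC$, and Li and Naoi
\cite{LN16} for type $G_2$. Both papers determine the graded limit of
$L_q(\lambda)$, following a program of Moura \cite{Mou10}. The case $|J|=1$ is
the character formula of prefundamental modules, known in all untwisted types
\cite{Lee21,Neg25}. In type $F_4$, a subclass of minimal affinizations has
recently been studied through critical $K$-theory \cite{Nao26}. To our
knowledge, neither \eqref{eq:MY} for $|J|\ge2$ nor the graded limit of a
general $L_q(\lambda)$ was known in this type, and minimal affinizations over
twisted quantum loop algebras had not been classified.

In this paper we solve these problems for $F_4^{(1)}$, and we give the
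classification and the characters for every twisted type except $A_{2n}^{(2)}$.

Our starting point is the work of Jang \cite{Jan25}, which continues
\cite{JKP23,JKP25}. There, the character of a prefundamental module is matched
with that of the unipotent quantum coordinate ring attached to the inversion
set of a fundamental translation $t_{-\nu_s}$. At minuscule nodes the module is
then realized on this ring by derivations, and twisted types are reached by
folding characters. The maximum in \eqref{eq:MY} suggests taking the
\emph{union} of these inversion sets over $s\in I$. We show that the union is
the inversion set of an element $w_I$ of the affine Weyl group. We then compare
$L_q(\lambda)$ with
\begin{equation}\label{eq:A}
 A_\lambda=\{\,f\in\C[N(w_I)] \mid \partial_i^{\,l_i+1}f=0\ \ (i\in I)\,\},
\end{equation}
where the $\partial_i$ are the right derivations. Let $B(w_I)\subset B(\infty)$
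index the dual canonical basis of $\C[N(w_I)]$, and let $|b|$ be the degree of
$b$ modulo the null root.

\begin{thm}[Theorems \ref{thm:class}, \ref{thm:main}, \ref{thm:limit} and
Corollary \ref{cor:char}]
Consider a quantum loop algebra of type $F_4^{(1)}$, $A_{2n-1}^{(2)}$,
$D_{n+1}^{(2)}$, $E_6^{(2)}$ or $D_4^{(3)}$, with underlying simple Lie algebra
$\g$. Let $\lambda$ be a dominant weight of $\g$.
\begin{enumerate}
\item In the twisted types, $V_q(\lambda)$ has a unique minimal affinization
$L_q(\lambda)$ up to isomorphism of $U_q(\g)$-modules. The possible highest
$\ell$-weights are the foldings of path monomials.
\item In all five types,
\[
 \ch L_q(\lambda)=\sum_{\substack{b\in B(w_I)\\
 \varepsilon_i^*(b)\le l_i\ (i\in I)}}e^{\lambda-|b|},
\]
and this is the character of an explicit generalized Demazure module
$D(\lambda)$. In type $F_4^{(1)}$, the graded limit of $L_q(\lambda)$ is
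$D(\lambda)$, and \eqref{eq:M} is a set of defining relations for it.
\item Formula \eqref{eq:MY} holds in type $F_4^{(1)}$. Hence the conjecture of
Mukhin and Young is true. In the twisted types, \eqref{eq:MY} holds with
$[\beta]_s$ replaced by the coefficient of $\alpha_s^\vee$ in $\beta^\vee$.
\end{enumerate}
\end{thm}

Several ingredients are borrowed. Bounding a graded limit from above by
relations and from below by a tensor product is the strategy of
\cite{Mou10,Nao13}, and our pairing of short nodes imitates Naoi's treatment of
type $C$. We pass to twisted current algebras as Fourier and Kus do
\cite{FK13}. In the twisted types only, we use the folding theorem of
Negu\c{t} and Wang \cite{NW26}.

The new step is the equality $A_\lambda=D(\lambda)^*$. In \cite{Nao13,LN16},
annihilators are computed one simple reflection at a time. We instead describe
$D(\lambda)^*$ by pole conditions on a Bott--Samelson variety, and give a
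criterion in terms of roots for a boundary divisor to impose no condition.

The paper is arranged as follows. Section \ref{sec:roots} contains the
combinatorics of affine roots. In Section \ref{sec:ring} we prove
$A_\lambda=D(\lambda)^*$. In Section \ref{sec:loop} we classify the twisted
minimal affinizations and study classical limits. The character formulas are
deduced in Section \ref{sec:char}.

\section{Affine root systems and chains of weights}\label{sec:roots}

\subsection{Notation}
Let $X_N^{(r)}$ be one of the five types above. Let $\tg$ be the simple Lie
algebra of type $X_N$, and $\sigma$ its diagram automorphism of order $r$. Then
$\g=\tg^\sigma$ has type $F_4$, $C_n$, $B_n$, $F_4$, $G_2$, respectively. Its
Weyl group contains $-1$. We number $I=\{1,\dots,n\}$ along the diagram, and
write $P_+$ for the set of dominant weights. In type $F_4^{(1)}$ the roots
$\alpha_1,\alpha_2$ are long.

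Let $\hg$ be the affine Kac--Moody algebra of type $X_N^{(r)}$, with Weyl group
$W$, positive roots $\hD_+$, null root $\delta$ and positive part $\hn$. We
regard $\hn$ as a subalgebra of the current algebra $\tg[t]^\sigma$. Put
$\hD_+(w)=\hD_+\cap(-w\hD_+)$ for $w\in W$. The form $(\,,\,)$ is normalized as
in \cite{Kac}. The real roots are $\beta+kr_\beta\delta$, where $\beta$ is a
root of $\g$, $k\in\Z$, and $r_\beta$ is $r$ for long $\beta$ and $1$ for short
$\beta$.

Put $\nu_s=\omega_s$, except that $\nu_3=2\omega_3$ and $\nu_4=2\omega_4$ in
type $F_4^{(1)}$. The set $R=\{\beta/r_\beta\}$ is the root system of $\g$ if
$r=1$, and its dual if $r>1$. The $\nu_s$ form the basis dual to the simple
roots of $R$.

For $\mu\in P_+$ let $\hmu=\Lambda_0-\mu$, so that
$(\beta+k\delta,\hmu)=k-(\beta,\mu)$. Set
\[
 \Phi(\mu)=\{\gamma\in\hD_+\mid(\gamma,\hmu)<0\}.
\]
Then $\Phi(\nu_s)$ is the inversion set of $t_{-\nu_s}$ used in \cite{Jan25}.
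For $\emptyset\neq J\subset I$ we put
\begin{equation}\label{eq:PhiJ}
 \Phi_J=\bigcup_{s\in J}\Phi(\nu_s)=
 \Big\{\beta+kr_\beta\delta\ \Big|\ \beta\in\Delta_+,\
 0\le k<\max_{s\in J}\,(\beta,\nu_s)/r_\beta\Big\}.
\end{equation}

In type $F_4$, we write $abcd$ for $a\alpha_1+b\alpha_2+c\alpha_3+d\alpha_4$.
The positive roots are the ten roots $\alpha_i+\dots+\alpha_j$ $(i\le j)$, the
nine roots $ab2d$ with $ab\in\{01,11,12\}$ and $0\le d\le2$, and
\begin{equation}\label{eq:five}
 1231,\quad 1232,\quad 1242,\quad 1342,\quad 2342.
\end{equation}
A root is long exactly when $c$ and $d$ are both even.

\subsection{Chains}
The next notion is an affine analogue of the strongly separated families that
appear in Magyar's description of Bott--Samelson varieties \cite{Mag98}.

\begin{df}
A sequence $\bc=(\mu_1,\dots,\mu_p)$ in $P_+$ is a \emph{chain} if
$(\gamma,\hmu_k)\le0$ whenever $\gamma\in\Phi(\mu_j)$ and $j\le k$. We put
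$\Phi^j=\bigcup_{k\le j}\Phi(\mu_k)$ and $\Phi(\bc)=\Phi^p$.
\end{df}

Equivalently, for each $\beta\in\Delta_+$, the sequence $(\beta,\mu_j)/r_\beta$
never takes a value strictly above an integer and later a value strictly below
it. A subsequence of a chain is a chain.

\begin{lem}\label{lem:w}
Let $\bc$ be a chain. There are $u_1,\dots,u_p\in W$ such that each product
$w_j=u_1\cdots u_j$ is length-additive, $\hD_+(w_j)=\Phi^j$, and
$\Lambda^j:=w_j^{-1}\hmu_j$ is dominant.
\end{lem}

\begin{proof}
Put $w_0=1$. Given $w_{j-1}$, let $u_j$ be the shortest element making
$u_j^{-1}w_{j-1}^{-1}\hmu_j$ dominant. Then $\hD_+(u_j)$ consists of the
positive roots $\eta$ with $(w_{j-1}\eta,\hmu_j)<0$. If $w_{j-1}\eta$ were
negative for such an $\eta$, then $-w_{j-1}\eta\in\Phi^{j-1}$ would pair
positively with $\hmu_j$. This is excluded. So the lengths add, and
$\hD_+(w_j)=\Phi^{j-1}\sqcup w_{j-1}\hD_+(u_j)=\Phi^j$.
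\end{proof}

\begin{lem}\label{lem:chains}\
\begin{enumerate}
\item In type $F_4^{(1)}$, the sequences
\[
 \bc_1=(\omega_4,\omega_1,2\omega_4,\omega_3+\omega_4,\omega_2,2\omega_3),
 \qquad \bc_2=(\omega_1,\omega_3,\omega_2,2\omega_3)
\]
are chains, with $\Phi(\bc_1)=\Phi_I$ and
$\Phi(\bc_2)=\Phi_I\setminus\{\alpha_4\}$.
\item In all five types, the $\nu_s$ $(s\in I)$ form a chain $\bc_0$ in a
suitable order.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The values of $\beta=abcd$ on $\bc_1$ and on $\bc_2$ are
\begin{equation}\label{eq:values}
 \big(\tfrac d2,\,a,\,d,\,\tfrac{c+d}2,\,b,\,c\big)
 \qquad\text{and}\qquad \big(a,\,\tfrac c2,\,b,\,c\big).
\end{equation}
If $c\le1$, all values lie in $[0,1]$. If $c=2$, they lie in $[0,2]$; in both
sequences the first two values are at most $1$, and those after the third are
at least $1$. For the roots \eqref{eq:five} the sequences are weakly
increasing, except for a step from $5/2$ to $2$ for $1232$ and a step from $3$
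to $2$ for $1242$. So both are chains. The largest value is $\max(a,b,c,d)$ on
$\bc_1$ and $\max(a,b,c)$ on $\bc_2$. These differ only for $\beta=\alpha_4$.

(2) The values are the coefficients of the positive roots of $R$. If $R$ has
type $B_n$ or $C_n$ with the usual numbering, they lie in $\{0,1,2\}$ and no
$0$ comes after a $2$. If $R$ has type $G_2$, put the long node first; the only
decrease is from $1$ to $0$. If $R$ has type $F_4$, use the subsequence
$(a,d,b,c)$ of \eqref{eq:values}.
\end{proof}

By these two lemmas, $\Phi_J=\hD_+(w_J)$ for a unique $w_J\in W$.

\subsection{Split roots}

\begin{df}\label{df:split}
Let $\bc$ be a chain. A root $\gamma\in\Phi(\bc)$ is \emph{split} if there are
distinct real roots $\gamma',\gamma''\in\hD_+\cup(-\Phi(\bc))$ of equal length
such that $\gamma'+\gamma''$ is a positive multiple of $\gamma$, and
\[
 (\gamma',\hmu_k)(\gamma'',\hmu_k)\ge0\qquad(1\le k\le p).
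\]
\end{df}

Here $\gamma'-\gamma''$ is orthogonal to $\gamma$, so
$s_\gamma\gamma'=-\gamma''$.

\begin{lem}\label{lem:split0}
For the chain $\bc_0$, every root of $\Phi_I$ other than $\alpha_i$ $(i\in I)$
is split.
\end{lem}

\begin{proof}
Dividing each real root by its $r_\beta$ does not affect Definition
\ref{df:split}, so we may work in $R+\Z\delta$. Let $\eta_1,\dots,\eta_n$ be
the simple roots of $R$. Then $\eta_0=\eta_1+\dots+\eta_n+\delta$ is a real
root, and we can write $\gamma=\sum_{k=0}^nc_k\eta_k$ with $c_k\in\Z$. In such
an expansion $c_0$ is the coefficient of $\delta$, and
$c_s=-(\gamma,\widehat\nu_s)$ for $s\in I$.

Since $(\gamma,\gamma)>0$, we have $c_k(\gamma,\eta_k)>0$ for some $k$. Put
\[
 \gamma'=\operatorname{sgn}(c_k)\eta_k,\qquad
 \gamma''=-s_\gamma\gamma'=\langle\gamma',\gamma^\vee\rangle\gamma-\gamma'.
\]
The integer $\langle\gamma',\gamma^\vee\rangle$ is positive. Hence each
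coordinate of $\gamma'$ and $\gamma''$ is zero or has the sign of the same
coordinate of $\gamma$. This gives the sign condition. It also shows that the
coefficients of $\delta$ in $\gamma',\gamma''$ are nonnegative. As
$\Delta_+\subset\Phi_I$, both roots lie in $\hD_+\cup(-\Phi_I)$. Finally,
$\gamma'=\gamma''$ forces $\gamma=\pm\eta_k$, and the only such roots in
$\Phi_I$ are $\eta_1,\dots,\eta_n$.
\end{proof}

\begin{lem}\label{lem:table}
In type $F_4^{(1)}$, write $[\beta;k]=\beta+k\delta$. All the roots $\gamma$
below are split for $\bc_2$. The two in the first row are also split for
$\bc_1$.
\[
\begin{array}{c|cc||c|cc}
\gamma&\gamma'&\gamma''&\gamma&\gamma'&\gamma''\\ \hline
{[1232;1]}&[1222;1]&[1242;1]&[1231;2]&[0120;1]&[2342;3]\\
{[1231;1]}&[1220;1]&[1242;1]&[1232;2]&[0122;1]&[2342;3]\\
{[ab21;1]}&[ab20;1]&[ab22;1]&[1242;2]&[0120;1]&[1122;1]\\
{[1342;2]}&[0120;1]&[1222;1]&[2342;2]&[1120;1]&[1222;1]
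\end{array}
\]
\end{lem}

\begin{proof}
In each entry $\gamma'$ and $\gamma''$ are long and positive, and their sum is
$\gamma$ or $2\gamma$. By \eqref{eq:values}, the numbers $(\beta,\mu_j)-k$
along $\bc_2$ are $(a-1,0,b-1,1)$ for $[ab2d;1]$, $(0,1,1,3)$ for $[1242;1]$,
and $(-1,-1,0,1)$ for $[2342;3]$. Along $\bc_1$ they are nonnegative for
$[1222;1]$ and $[1242;1]$, they are $(-1,-1,-1,0,0,1)$ for $[0120;1]$, and they
are $(-2,-1,-1,0,0,1)$ for $[2342;3]$. No listed pair has opposite signs in any
position.
\end{proof}

\section{Unipotent coordinate rings and Demazure modules}\label{sec:ring}

\subsection{Unipotent coordinate rings}
Let $\mc B$ be the Borel subgroup of the Kac--Moody group of $\hg$, and $\mc U$
its pro-unipotent radical \cite{Kum02}. We identify $\C[\mc U]$ with the graded
dual of $U(\hn)$. The operators $(\partial_if)(x)=f(xe_i)$ are derivations of
$\C[\mc U]$.

For $w\in W$, let $N(w)\subset\mc U$ be the subgroup with roots $\hD_+(w)$. It
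maps isomorphically onto $\mc U/(\mc U\cap w\mc Uw^{-1})$. In this way
$\C[N(w)]$ is the subalgebra of $\C[\mc U]$ that vanishes on
$U(\hn)\hg_\gamma$ for all $\gamma\in\hD_+\setminus\hD_+(w)$. It is the
specialization at $q=1$ of the unipotent quantum coordinate ring, and it is
spanned by a subset $\{G^{\rm up}(b)\mid b\in B(w)\}$ of the dual canonical
basis \cite{Kim12}.

We define $A_\lambda$ by \eqref{eq:A}. The Leibniz rule gives
$A_\lambda A_\mu\subset A_{\lambda+\mu}$.

\subsection{Bott--Samelson varieties}
Fix a chain $\bc$, keep the notation of Lemma \ref{lem:w}, and put $w=w_p$. Let
$v_{\hmu_j}$ be an extremal vector of weight $\hmu_j$ in the integrable module
$V(\Lambda^j)$. For $\mathbf n\in\Z_{\ge0}^p$, the generalized Demazure module
is
\[
 D(\bc,\mathbf n)=U(\hn)\big(v_{\hmu_1}^{\otimes n_1}\otimes\dots\otimes
 v_{\hmu_p}^{\otimes n_p}\big).
\]
Its generator is a lowest weight vector for $\g$, so it is a
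$\tg[t]^\sigma$-module. The generator is killed by $\hg_\gamma$ for
$\gamma\in\hD_+\setminus\Phi(\bc)$. Hence $D(\bc,\mathbf n)^*\subset\C[N(w)]$.

Concatenate reduced words of $u_1,\dots,u_p$ to a reduced word
$(i_1,\dots,i_\ell)$ of $w$. Let
$Z=\mc P_{i_1}\times^{\mc B}\dots\times^{\mc B}\mc P_{i_\ell}/\mc B$ be its
Bott--Samelson variety. The $\mc U$-orbit of $z_0=[s_{i_1},\dots,s_{i_\ell}]$
is open and is identified with $N(w)$. Its complement is the union of the
divisors
\[
 Z_\gamma=\{[g_1,\dots,g_\ell]\mid g_k\in\mc B\},\qquad
 \gamma=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}\in\Phi(\bc).
\]
Let $\pol_\gamma(f)$ be the order of the pole of $f\in\C[N(w)]$ along
$Z_\gamma$. Write $x_+=\max(x,0)$, and put
$N_\gamma=\sum_jn_j(-\langle\hmu_j,\gamma^\vee\rangle)_+$.

\begin{prop}\label{prop:BS}
We have
\[
 D(\bc,\mathbf n)^*=\{f\in\C[N(w)]\mid
 \pol_\gamma(f)\le N_\gamma\text{ for all }\gamma\in\Phi(\bc)\}.
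\]
In terms of the Demazure operators $\mathsf D_u$,
\begin{equation}\label{eq:Dem}
 \ch D(\bc,\mathbf n)=\mathsf D_{u_1}\Big(e^{n_1\Lambda^1}\,
 \mathsf D_{u_2}\big(e^{n_2\Lambda^2}\cdots
 \mathsf D_{u_p}(e^{n_p\Lambda^p})\cdots\big)\Big).
\end{equation}
\end{prop}

\begin{proof}
Define $\phi_j:Z\to\mathbb P(V(\Lambda^j))$ by
$[g_1,\dots,g_\ell]\mapsto[g_1\cdots g_{\ell(w_j)}v_{\Lambda^j}]$, and let
$\mc L=\bigotimes_j\phi_j^*\mc O(n_j)$. By \cite[Theorems 5 and 6]{LLM02},
restriction of linear forms gives $D(\bc,\mathbf n)^*\cong H^0(Z,\mc L)$, and
\eqref{eq:Dem} holds; see also Remark \ref{rem:KM}.

The coordinate of $v_{\hmu_j}$ is a section of $\phi_j^*\mc O(1)$ without zeros
on $N(w)$. By the Chevalley formula, its divisor is
$-\sum_{\gamma\in\Phi^j}\langle\hmu_j,\gamma^\vee\rangle Z_\gamma$. Now
$(\gamma,\hmu_j)\le0$ on $\Phi^j$, and $(\gamma,\hmu_j)\ge0$ on the rest of
$\Phi(\bc)$. So the product of these sections identifies $\mc L$ with
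$\mc O(\sum_\gamma N_\gamma Z_\gamma)$.
\end{proof}

\begin{rem}\label{rem:KM}
For Kac--Moody groups, the two results quoted from \cite{LLM02} also follow
from the case of a single dominant weight, due to Kumar and Mathieu
\cite[Chapter VIII]{Kum02}. Enlarge the Cartan matrix by pairwise non-adjacent
nodes $\star_j$, with $-\alpha_{\star_j}$ restricting to $n_j\Lambda^j$. Insert
$\star_j$ after the word of $u_j$, and take $\Lambda=\sum_j\Lambda_{\star_j}$.
The dual of the space of sections is computed by iterated Demazure functors and
embeds in $V(\Lambda)$. The functor of $\star_j$ is applied to a module $E$
which is killed by $e_{\star_j}$ and on which $\alpha_{\star_j}^\vee\ge1$. Its
part of $\star_j$-degree one is therefore
$f_{\star_j}E\cong\C_{n_j\Lambda^j}\otimes E$. So the part of multidegree
$(1,\dots,1)$ is $H^0(Z,\mc L)^*$, and it has the character \eqref{eq:Dem}. Its
embedding factors through the map
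$x_1\otimes\dots\otimes x_p\mapsto x_1\cdots x_pv_\Lambda$, where
$x_j\in\operatorname{ad}U(\hg)f_{\star_j}\cong V(n_j\Lambda^j)$. Hence
$H^0(Z,\mc L)^*$ embeds in $\bigotimes_jV(n_j\Lambda^j)$.
\end{rem}

\subsection{Redundant divisors}
Let $\phi=(\phi_1,\dots,\phi_p)$.

\begin{lem}\label{lem:contract}
If $\gamma$ is split, then $\dim\phi(Z_\gamma)\le\ell-2$.
\end{lem}

\begin{proof}
Let $\gamma\in\Phi^j\setminus\Phi^{j-1}$ and $x=w_{j-1}$. The pairing of
$\gamma$ with $\hmu_k$ is $\ge0$ for $k<j$ and $\le0$ for $k\ge j$. By the sign
condition, the same is true of $\gamma'$ and $\gamma''$. If $\gamma'$ is
positive, it follows that $\gamma'\notin\Phi^{j-1}$. If
$\gamma'\in-\Phi(\bc)$, it follows that $-\gamma'\in\Phi^{j-1}$. The same
applies to $\gamma''$. Hence
\begin{equation}\label{eq:pos}
 \alpha=x^{-1}\gamma,\quad\alpha'=x^{-1}\gamma',\quad\alpha''=x^{-1}\gamma''
 \quad\text{are positive roots.}
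\end{equation}

\emph{Step 1.} Let $\xi=\sum_{k\ge j}\epsilon^{k-j}\hmu_k$ with $\epsilon>0$
small. For each real root $\eta$, the sign of $(\eta,\xi)$ is that of the first
nonzero number among $(\eta,\hmu_k)$, $k\ge j$. One $\epsilon$ serves for all
$\eta$, because these numbers lie in $\frac12\Z$ and their differences are
bounded. Let $y$ be the shortest element for which $y^{-1}w_j^{-1}\xi$ is
dominant, and put $z=w_jy$.

The roots of $\Phi^j$ pair nonpositively with $\xi$. As in Lemma \ref{lem:w},
we get $\ell(z)=\ell(w_j)+\ell(y)$ and
\[
 \hD_+(z)=\Phi^j\cup\{\eta\in\hD_+\mid(\eta,\xi)<0\}\subset\Phi(\bc).
\]
By the chain condition, each root of $\hD_+(z)$ pairs nonpositively with all
$\hmu_k$, $k\ge j$.

Let $o=([v_{z^{-1}\hmu_k}])_{k\ge j}$ and $F=\overline{\mc Bo}$. The dimension
of $F$ is the number of positive roots $\eta$ with $(z\eta,\hmu_k)<0$ for some
$k\ge j$. For such an $\eta$, the root $z\eta$ is positive by the last
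paragraph, so it lies in $\Phi(\bc)\setminus\hD_+(z)$. Thus
$\dim F\le\ell-\ell(z)$.

Let $K$ be the set of simple roots orthogonal to $z^{-1}\xi$, and $\mc P_K$ the
corresponding parabolic subgroup. The roots in $K$ are orthogonal to each
$z^{-1}\hmu_k$, $k\ge j$. So the Levi subgroup of $\mc P_K$ fixes $o$, and $F$
is $\mc P_K$-stable.

\emph{Step 2.} Put $h=u_jy=x^{-1}z$. In the reduced word of $h$ that extends
our word of $u_j$, delete the letter belonging to $\gamma$. The remaining word
has $\ell(h)-1$ letters and product $s_\alpha h$. Let $\mc Q$ be the product of
its minimal parabolic subgroups.

The divisor $Z_\gamma$ fibers over the Bott--Samelson variety of $x$. On a
fiber, $\phi_k$ is constant for $k<j$. The letters of $u_{j+1},\dots,u_p$ sweep
out $\overline{\mc Byo}\subset\overline{\mc By\mc B}\,F$. So the image of a
fiber under $(\phi_k)_{k\ge j}$ lies in a translate of $\mc QF$. Therefore
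\[
 \dim\phi(Z_\gamma)\le\ell(x)+\dim(\mc Q\mc P_K/\mc P_K)+\dim F
 \le\ell-\ell(h)+\dim(\mc Q\mc P_K/\mc P_K).
\]
The Schubert variety $\mc Q\mc P_K/\mc P_K$ has dimension at most $\ell(h)-2$,
unless $s_\alpha h$ has length $\ell(h)-1$ and is the shortest element of
$s_\alpha hW_K$. It remains to exclude this.

\emph{Step 3.} Since $(\gamma'',\xi)\le0$, the root $z^{-1}\gamma''$ is either
negative or a positive root in the span of $K$. In the second case $s_\alpha h$
sends it to $-\alpha'$, which is negative by \eqref{eq:pos}. Then $s_\alpha h$
is not shortest in its coset. The same argument applies to $\gamma'$.

So we may assume $\alpha,\alpha',\alpha''\in\hD_+(h)$. The involution
$\eta\mapsto-s_\alpha\eta$ of $\hD_+(s_\alpha)$ fixes only $\alpha$. Every
orbit meets $\hD_+(h)$, since its sum is a positive multiple of $\alpha$. The
orbit $\{\alpha',\alpha''\}$ is contained in $\hD_+(h)$. Hence
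\[
 \ell(s_\alpha h)=\ell(s_\alpha)+\ell(h)-2\,|\hD_+(s_\alpha)\cap\hD_+(h)|
 \le\ell(h)-3.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:redundant}
Let $f\in\C[N(w)]$.
\begin{enumerate}
\item If $\pol_\gamma(f)\le N_\gamma$ for every $\gamma\in\Phi(\bc)$ which is
not split, then $f\in D(\bc,\mathbf n)^*$.
\item If $\alpha_i\in\Phi(\bc)$ and $\partial_i^{\,k+1}f=0$, then
$\pol_{\alpha_i}(f)\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The stabilizer of $\phi(z_0)$ in $N(w)$ is unipotent, and its Lie algebra
is a sum of root spaces. Each root vector of $N(w)$ moves some $v_{\hmu_j}$, so
the stabilizer is trivial. Thus $Z$ maps birationally onto the normalization
$Y$ of $\phi(Z)$, and $\mc L$ is the pullback of a line bundle on $Y$. By Lemma
\ref{lem:contract}, the rational section of this bundle defined by $f$ has no
pole along any divisor of $Y$. It is regular because $Y$ is normal. Now apply
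Proposition \ref{prop:BS}.

(2) Deleting the letter that belongs to $\alpha_i$ leaves a reduced word of
$s_iw$. Let $z_1$ be obtained from $z_0$ by replacing that letter by $1$. Then
$\mc Uz_1$ is dense in $Z_{\alpha_i}$. The curve
$\tau\mapsto\exp(\tau e_i)z_0$ changes only that coordinate of $z_0$. At
$\tau=\infty$ it meets $Z_{\alpha_i}$ transversally in $z_1$. Hence, for
generic $g\in\mc U$, the order $\pol_{\alpha_i}(f)$ is the degree in $\tau$ of
$f(g\exp(\tau e_i))=\sum_j\tau^j(\partial_i^jf)(g)/j!$.
\end{proof}

\subsection{The modules $D(\lambda)$}
We write each $\lambda=\sum l_i\omega_i\in P_+$ as a sum of \emph{parts}. In
the twisted types the parts are the $\omega_i$, each taken $l_i$ times. In type
$F_4^{(1)}$ we take $\omega_1$ and $\omega_2$, respectively $l_1$ and $l_2$
times, and we group the list
\[
 \underbrace{\omega_3,\dots,\omega_3}_{l_3},\
 \underbrace{\omega_4,\dots,\omega_4}_{l_4}
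\]
into consecutive pairs, starting from the left. The sum of each pair is a part.
If one term is left over, it is a part too.

Let $D(\lambda)$ be the $\hn$-module generated by $\bigotimes v_{\hmu}$, where
$\mu$ runs over the parts of $\lambda$. For a single part it is a Demazure
module of level one. We have $D(\lambda)=D(\bc,\mathbf n)$, where $\mathbf n$
lists the multiplicities of the parts and $\bc$ is chosen as follows. If every
part is some $\nu_s$, then $\bc=\bc_0$. If $\omega_3$ is a part in type
$F_4^{(1)}$, which forces $l_4=0$, then $\bc=\bc_2$. Otherwise $\bc=\bc_1$.

\begin{thm}\label{thm:A}
For every $\lambda\in P_+$ we have $A_\lambda=D(\lambda)^*$. Equivalently,
$D(\lambda)$ is the $\hn$-module generated by a vector $u$ subject to
\begin{equation}\label{eq:rel}
 \hg_\gamma u=0\quad(\gamma\in\hD_+\setminus\Phi_I),\qquad
 e_i^{\,l_i+1}u=0\quad(i\in I).
\end{equation}
\end{thm}

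\begin{proof}
The generator of $D(\lambda)$ satisfies \eqref{eq:rel}, so
$D(\lambda)^*\subset A_\lambda$. Let $f\in A_\lambda$.

\emph{Case 1.} Suppose $\bc=\bc_0$. Here $N_{\alpha_i}=l_i$. Lemma
\ref{lem:split0} and Proposition \ref{prop:redundant} give $f\in D(\lambda)^*$.

In the other two cases the type is $F_4^{(1)}$. We have $f\in\C[N(w)]$ for the
element $w$ attached to $\bc$. For $\bc_2$ this holds by Lemma
\ref{lem:chains}(1), because $\partial_4f=0$. Case 1 gives
$f^2\in A_{2\lambda}=D(2\lambda)^*$. All parts of $2\lambda$ occur in $\bc$, so
Proposition \ref{prop:BS} for $\bc$ bounds the poles of $f^2$. Halving the
bound, we obtain for $\gamma=[\beta;k]$ with $\beta=abcd$
\[
 \pol_\gamma(f)\le N_\gamma+\frac{1}{(\beta,\beta)}\sum_\mu E_\mu .
\]
Here $N_\gamma$ is the bound belonging to $D(\lambda)$, and $\mu$ runs over the
parts of $\lambda$ other than the $\nu_s$. Each of these occurs at most once,
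and
\begin{gather*}
 E_{\omega_3}=(c-k)_+-(c-2k)_+,\qquad E_{\omega_4}=(d-k)_+-(d-2k)_+,\\
 E_{\omega_3+\omega_4}=(c-k)_++(d-k)_+-(c+d-2k)_+.
\end{gather*}
Pole orders are integers. By Proposition \ref{prop:redundant}(1), it suffices
to show that $\gamma$ is split whenever $\sum E_\mu\ge(\beta,\beta)$. Recall
that $(\beta,\beta)$ is $2$ for long roots and $1$ for short roots.

\emph{Case 2.} Suppose $\bc=\bc_1$. The term $E_{\omega_4}$ equals $1$ if
$(d,k)=(2,1)$, and is zero otherwise. The term $E_{\omega_3+\omega_4}$ equals
$1$ if $d<k<c$, and is zero otherwise. They are never both nonzero. So only
short roots $\beta$ matter, and $\gamma$ is $[1232;1]$ or $[1231;2]$. These are
split by Lemma \ref{lem:table}.

\emph{Case 3.} Suppose $\bc=\bc_2$. The only term is
$E_{\omega_3}=\min(k,c-k)_+$. So either $\beta$ is short and $0<k<c$, or $c=4$
and $k=2$. These are exactly the roots listed in Lemma \ref{lem:table}.
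\end{proof}

\section{Representation theory of quantum loop algebras}\label{sec:loop}

\subsection{Path monomials and character folding}
We work over an algebraic closure $\mathbf k$ of $\C(q)$, with
finite-dimensional modules of type $1$. Let $\tI$ be the diagram of $\tg$. It
is a union of $r$ paths, which we call \emph{sheets}. They are permuted by
$\sigma$, they overlap in the fixed nodes, and each maps bijectively onto $I$.
We identify $I$ with one sheet. Let $B_{ij}=d_ia_{ij}$ be the symmetrized
Cartan matrix of $\tg$, and $q_i=q^{d_i}$. Here $(d_i)=(2,2,1,1)$ if $r=1$, and
$d_i=1$ if $r>1$.

The simple $U_q(\mathscr L\tg)$-modules $L_q(m)$ are indexed by dominant
monomials $m$ in the variables $Y_{i,a}$. We use the notation $Y_{i,a}$,
$A_{i,a}$ and $\chi_q$ of \cite{FM01}.

\begin{df}
A \emph{path monomial} on a path of nodes $1,\dots,n$ is a monomial
$\prod_kY_{i_k,aq^{s_k}}$ with $i_1\le i_2\le\cdots$ and
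\[
 s_{k+1}-s_k=\pm\Big(d_{i_k}+d_{i_{k+1}}-\sum_{i_k\le j<i_{k+1}}B_{j,j+1}\Big),
\]
where the sign does not depend on $k$.
\end{df}

For a path monomial, $\ch L_q(m)$ depends neither on $a$ nor on the sign. In
types $A_n^{(1)}$ and $F_4^{(1)}$, the module $L_q(m)$ is a minimal
affinization exactly when $m$ is a path monomial. In type $A$ this is also
equivalent to irreducibility over the quantum group of finite type. These are
results of Chari and Pressley \cite{CP95,CP96}.

Suppose $r>1$, and let $\zeta$ be a primitive $r$-th root of unity. Fix a subset
$S\subset\mathbf k^\times$ which contains $1$, is stable under $q^{\pm1}$, and
meets each coset of $\langle\zeta\rangle$ once. Let $m$ have spectral
parameters in $S$ and $\ell$-weight $(\Psi_i(z))$. Let $L_q^\sigma(m)$ be the
simple module over the twisted quantum loop algebra with highest $\ell$-weight
$\big(\prod_{j=0}^{r-1}\Psi_{\sigma^{-j}i}(\zeta^jz)\big)_i$. Each simple
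twisted module arises from exactly one such $m$ \cite{CP98}. If $\pi$ denotes
restriction of weights from $\tg$ to $\g$, then
\begin{equation}\label{eq:fold}
 \ch L_q^\sigma(m)=\pi\big(\ch L_q(m)\big).
\end{equation}
For parameters in one coset of $q^{\Z}$, this was conjectured by Hernandez
\cite{Her10} and proved in \cite{NW26}; see also \cite{FQ26}. Both modules
factor as tensor products over the cosets, which gives the general case.

\subsection{Minimal affinizations in twisted types}
An \emph{affinization} of $V_q(\lambda)$ is a simple module of highest weight
$\lambda$ over the (twisted) quantum loop algebra. Two affinizations are
\emph{equivalent} if they are isomorphic over $U_q(\g)$. Following
\cite{Cha95}, write $L\preceq L'$ if, for every $\mu$ with
$[L:V_q(\mu)]>[L':V_q(\mu)]$, there is $\nu>\mu$ with
$[L:V_q(\nu)]<[L':V_q(\nu)]$. An affinization is \emph{minimal} if its class is
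minimal for this order.

\begin{lem}\label{lem:typeA}
In type $A$ with highest root $\theta$, let $m$ be a dominant monomial of
weight $\lambda$ which is not a path monomial. Then
$\dim L_q(m)_{\lambda-\theta}>\dim V_q(\lambda)_{\lambda-\theta}$.
\end{lem}

\begin{proof}
Let $V\cong V_q(\lambda)$ be generated by the highest weight vector $v$. If the
two dimensions are equal, then $e_0v\in V$. Since $e_0$ commutes with the $f_i$
for $i\ne0$, the subspace $V$ is stable under the affine Borel subalgebra. But
$L_q(m)$ is simple over that subalgebra \cite[Proposition 3.5]{HJ12}. So
$L_q(m)=V$, and $m$ is a path monomial.
\end{proof}

\begin{thm}\label{thm:class}
Let $r>1$. Then $L_q^\sigma(m)$ is a minimal affinization if and only if $m$ is
a path monomial on one of the sheets. For a given $\lambda$ these modules form
one equivalence class, and it is the least class of affinizations of
$V_q(\lambda)$.
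\end{thm}

\begin{proof}
Let $L=L_q^\sigma(m)$ and $L^0=L_q^\sigma(m^0)$ have highest weight $\lambda$,
where $m^0$ is a path monomial on a sheet. For an interval $K\subset I$, let
$m_K$ be the part of $m$ on the nodes above $K$. Call $K$ \emph{good} if $m_K$
is a path monomial on a sheet, and \emph{bad} otherwise. Subintervals of a good
interval are good.

The weight spaces of $L_q(m)$ reached by subtracting roots of a subdiagram form
the simple module of the diagram subalgebra with the restricted monomial
\cite{CP96}. Together with \eqref{eq:fold}, this gives the following.
\begin{itemize}
\item[$(*)$] If all components of the support of $\lambda-\mu$ are good, then
$L$ and $L^0$ have the same weight multiplicities at all weights $\ge\mu$. In
particular $[L:V_q(\mu)]=[L^0:V_q(\mu)]$.
\end{itemize}
Let $K$ be a minimal bad interval. Put $\eta=\sum_{i\in K}\alpha_i$ and
$\nu=\lambda-\eta$. We claim that $\dim L_\nu>\dim L^0_\nu$.

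\emph{Case 1.} Suppose $m_K$ is supported on one sheet. After applying a power
of $\sigma$ to $m^0$, we may assume that $m^0$ lies on the same sheet. Then
$m_K$ and $m_K^0$ have the same weight $\widetilde\lambda$. By \eqref{eq:fold}
we must add the multiplicities of $\widetilde\lambda-\widetilde\eta$ over all
lifts $\widetilde\eta$ of $\eta$. The support of a lift is a disjoint union of
paths, and $m^0$ restricts to a path monomial on each of them. So the
multiplicity for $m_K^0$ is that of $V_q(\widetilde\lambda)$, and the
multiplicity for $m_K$ is at least as large. For the lift inside the given
sheet it is strictly larger, by Lemma \ref{lem:typeA}.

\emph{Case 2.} Suppose $m_K$ is not supported on one sheet. The non-fixed nodes
of $K$ already form a bad interval, so $K$ has no fixed node. The folded
character of $L_q(m_K)$ is then a product of $r$ characters of simple modules
of type $A_{|K|}^{(1)}$, at least two of them nontrivial. After generic
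spectral shifts their tensor product is simple, and its monomial is not a path
monomial. Lemma \ref{lem:typeA} gives the claim.

By $(*)$ and the minimality of $K$, the multiplicities of $L$ and $L^0$ agree
strictly above $\nu$. Hence $[L:V_q(\nu)]>[L^0:V_q(\nu)]$.

Now suppose $[L^0:V_q(\mu)]>[L:V_q(\mu)]$. By $(*)$, the support of
$\lambda-\mu$ contains a minimal bad interval, and the corresponding $\nu$
satisfies $\nu>\mu$. Thus $L^0\preceq L$. Moreover, $L$ and $L^0$ are
equivalent exactly when $I$ is good.
\end{proof}

\subsection{Classical limits}
From now on $m$ is a path monomial on $I$ of weight $\lambda$, with parameters
in $q^{\Z}$. We view $\lambda$ also as a weight of $\tg$, with $l_i=0$ for
$i\notin I$. Specializing the lattice generated by the highest weight vector at
$q=1$ gives a $\tg[t]$-module $\overline L(m)$ with the same character as
$L_q(m)$. It is generated by a vector $v$ such that
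$\widetilde{\mathfrak n}^+[t]v=0$ and $(h\otimes t^k)v=\lambda(h)v$ for $h$ in
the Cartan subalgebra \cite{CP01,Mou10}. The \emph{graded limit} is the same
space, with $x\otimes t^k$ acting as $x\otimes(t-1)^k$.

Put $\vartheta=\sum_{i\in I}\alpha_i$. Let $M(\lambda)$ be the $\tg[t]$-module
generated by $v$ subject to
\begin{equation}\label{eq:M}
 \widetilde{\mathfrak n}^+[t]v=0,\quad
 (h\otimes t^k)v=\delta_{k0}\lambda(h)v,\quad
 f_i^{\,l_i+1}v=0\ \ (i\in\tI),\quad (f_\vartheta\otimes t)v=0.
\end{equation}
The first three relations define the local Weyl module $W(\lambda)$, which is
finite-dimensional. Relations like the last one go back to \cite{Mou10,Nao13}.
We give a proof that covers our cases.

\begin{lem}\label{lem:ML}
The graded limit of $L_q(m)$ is a quotient of $M(\lambda)$.
\end{lem}

\begin{proof}
Only the last relation needs proof. In this proof, number the path so that the
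exponents of $m$ decrease. Then the Drinfeld--Cartan series act on the highest
weight vector $v\in L_q(m)$ by
\[
 \Psi_i(z)=q_i^{l_i}\,\frac{1-b_iq_i^{-2l_i}z}{1-b_iz},\qquad
 b_i\in q^{\Z},\quad b_{i+1}=b_iq_i^{-2l_i}q^{B_{i,i+1}}.
\]
Put $v_{ij}=x_{i,0}^-x_{i+1,0}^-\cdots x_{j,0}^-v$ and $v_{j+1,j}=v$. We prove
by induction on $j-i$ that
\begin{equation}\label{eq:thin}
 (x_{i,k}^--b_i^kx_{i,0}^-)\,v_{i+1,j}=0\qquad(i\le j,\ k\in\Z).
\end{equation}
By induction, $v_{i+1,j}$ is zero or an eigenvector of $\ell$-weight
$mA_{i+1,b_{i+1}}^{-1}\cdots A_{j,b_j}^{-1}$. If $j>i$, the $i$-th component of
this $\ell$-weight is
\[
 \Psi_i(z)\,q^{-B_{i,i+1}}\,
 \frac{1-b_{i+1}q^{B_{i,i+1}}z}{1-b_{i+1}q^{-B_{i,i+1}}z},
\]
and the new denominator cancels the numerator of $\Psi_i$. So for $j\ge i$ the
only possible pole is a simple one at $b_i^{-1}$. Hence
$x_{i,e}^+x_{i,k}^-v_{i+1,j}=Cb_i^{e+k}v_{i+1,j}$ with $C$ independent of $e$
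and $k$. Thus each $x_{i,e}^+$ kills the left side of \eqref{eq:thin}. For
$i<s\le j$, the operator $x_{s,e}^+$ sends that side to a multiple of
\[
 x_{s+1,0}^-\cdots x_{j,0}^-\,(x_{i,k}^--b_i^kx_{i,0}^-)\,v_{i+1,s-1},
\]
which is zero by induction. The remaining raising operators kill it by weight.
As $L_q(m)$ is simple, \eqref{eq:thin} follows.

In the graded limit we get $(f_1\otimes t)f_2\cdots f_jv=0$ for all $j$. Expand
the iterated bracket $[\cdots[f_1\otimes t,f_2],\dots,f_n]$. In each term the
factors to the right of $f_1\otimes t$ have increasing indices, and those after
the first gap can be commuted to the left. So each term kills $v$.
\end{proof}

For a positive root $\beta$ of $\tg$, put $\|\beta\|=\max_{s\in I}[\beta]_s$.

\begin{lem}\label{lem:kill}
In $M(\lambda)$ we have $(f_\beta\otimes t^k)v=0$ for all $k\ge\|\beta\|$.
\end{lem}

\begin{proof}
In the untwisted affine root system of $\tg$, let $\mc E$ consist of
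$\delta-\vartheta$, $\alpha_i$ $(i\in I)$ and $-\alpha_i$ $(i\notin I)$. The
root vectors of $\mc E$ kill $v$, and
\[
 k\delta-\beta=k(\delta-\vartheta)+\sum_{i\in I}(k-[\beta]_i)\alpha_i
 +\sum_{i\notin I}[\beta]_i(-\alpha_i).
\]
We show that $e_\gamma v=0$ for every real root $\gamma$ which is a sum of
elements of $\mc E$, by induction on the number of summands. Since
$(\gamma,\gamma)>0$, some summand $\eta$ has $(\gamma,\eta)>0$. There are two
possibilities. If $\gamma-\eta$ is a real root, then $e_\gamma$ is a multiple
of $[e_\eta,e_{\gamma-\eta}]$. Otherwise $\gamma=\eta+j\delta$ with $j\ge0$,
and $e_\gamma$ is $e_\eta$ or a multiple of some $[h\otimes t^j,e_\eta]$ with
$j>0$.
\end{proof}

We now define a $\tg[t]^\sigma$-module $L(m)$. If $r=1$, it is the graded
limit. Suppose $r>1$. By the two lemmas, $\overline L(m)$ is a module over
$\tg[t]/(t-1)^k$ for large $k$. The subalgebra $\tg[t]^\sigma$ surjects onto
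this quotient, so $v$ is cyclic for it. As in \cite{FK13}, let $L(m)$ be the
associated graded module for the filtration by degree in $t$. In all cases,
using \eqref{eq:fold} and Theorem \ref{thm:class} when $r>1$,
\begin{equation}\label{eq:samechar}
 \ch L(m)=\ch L_q(\lambda).
\end{equation}

\begin{prop}\label{prop:upper}
A vector $u$ of weight $-\lambda$ generates $L(m)$ over $\hn$ and satisfies
\eqref{eq:rel}. If $r=1$, the same is true for $M(\lambda)$.
\end{prop}

\begin{proof}
Let $u$ be the image of $v$ under a lift of $-1$ in the Weyl group of $\g$. It
is a lowest weight vector, so it generates over $\hn$. All relations are clear
except the following one, which we state for $v$: the root vector of
$-\beta+k\delta$ kills $v$ if $\beta\in\Delta_+$ and
$k\ge\max_s(\beta,\nu_s)$. For $r=1$ this is Lemma \ref{lem:kill}.

Let $r>1$. Choose a root $\beta_0$ of $\tg$ restricting to $\beta$, and put
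$\beta_j=\sigma^j\beta_0$ for $0\le j<r$. Checking on simple roots gives
$(\beta,\nu_s)=\sum_j[\beta_j]_s$, which is a form of the folding identity in
\cite{Jan25}. We claim that it survives taking maxima:
\begin{equation}\label{eq:maxfold}
 \max_{s\in I}(\beta,\nu_s)=\sum_{j=0}^{r-1}\|\beta_j\|.
\end{equation}
Let $s_0$ be the fixed node adjacent to a non-fixed node. It is the branch
point if $\tg$ has one. If $[\beta_0]_{s_0}\ge1$, then each $\beta_j$ has its
largest coefficient at $s_0$. Otherwise, either $\beta_0$ is supported on fixed
nodes, or only one $\beta_j$ meets $I$. In each case \eqref{eq:maxfold}
follows.

If $\beta_0$ is fixed, then $r$ divides $k$, and
$f_{\beta_0}\otimes(t^r-1)^{k/r}$ kills $v\in\overline L(m)$ by Lemma
\ref{lem:kill}. If not, \eqref{eq:maxfold} provides a monic polynomial $P$ of
degree $k$ vanishing to order at least $\|\beta_j\|$ at $\zeta^{-j}$ for all
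$j$. Then $\sum_j\sigma^j(f_{\beta_0})\otimes P(\zeta^{-j}t)$ kills $v$. Both
elements lie in $\tg[t]^\sigma$, and their leading term is the root vector of
$-\beta+k\delta$.
\end{proof}

\begin{lem}\label{lem:block}
If the weight $\mu$ of $m$ consists of a single part, then
$\dim L(m)\ge\dim D(\mu)$.
\end{lem}

\begin{proof}
By \cite[Theorem C]{Nao12}, $\dim W(\mu)$ is the dimension of the corresponding
tensor product of fundamental $U_q(\mathscr L\tg)$-modules. If $r>1$, then
$\mu=\omega_i$, and $\dim D(\omega_i)=\dim W(\omega_i)$ by \cite{FK13}. If
$r=1$ and $\mu$ is fundamental, then $D(\mu)$ is a quotient of $W(\mu)$. This
settles these cases.

There remain $\mu=2\omega_3$, $\omega_3+\omega_4$, $2\omega_4$ in type
$F_4^{(1)}$. Subtracting $\alpha_3$, $\alpha_3+\alpha_4$, $\alpha_4$,
respectively, gives $\mu'=\omega_2+\omega_4$, $\omega_2$, $\omega_3$. By
\cite[Theorem A]{Nao12}, a local Weyl module has a flag of level one Demazure
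modules. Its factors correspond to those of the level two flag of the local
Weyl module for the subalgebra $\mathfrak{sl}_3$ on the nodes $3,4$. For $\mu$,
these $\mathfrak{sl}_3$-flags have factors of dimensions $6+3$, $8+1$, $6+3$.
For $\mu'$ they have one factor. Hence
\[
 \dim D(\mu)=\dim W(\mu)-\dim W(\mu').
\]

Up to a shift, $m=Y_{i,1}Y_{j,q^s}$ with $i,j\in\{3,4\}$, where $s=2$ if $i=j$
and $s=3$ otherwise. Consider a dominant monomial $m\prod A_{k,q^e}^{-1}$ of
$\chi_q(L_q(Y_{i,1}))\chi_q(L_q(Y_{j,q^s}))$. Every factor has $e+d_k\le s$.
Otherwise, for a factor with $e+d_k$ maximal, $Y_{k,q^{e+d_k}}^{-1}$ could not
cancel. By the algorithm of \cite{FM01} for fundamental modules, the second
module therefore contributes its highest monomial. The first contributes one of
\[
 Y_{i,1},\qquad Y_{i,1}A_{i,q}^{-1},\qquad
 Y_{i,1}A_{i,q}^{-1}A_{7-i,q^2}^{-1},
\]
each of which has multiplicity one. Besides $m$, exactly one of the resulting
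products is dominant: the second if $i=j$, and the third if $i\ne j$. It has
weight $\mu'$. So the tensor product has at most one composition factor besides
$L_q(m)$, and that factor has dimension at most $\dim W(\mu')$.
\end{proof}

\section{Character formula of minimal affinizations}\label{sec:char}

\subsection{Realization in the unipotent coordinate ring}

\begin{thm}\label{thm:main}
Let $m$ be a path monomial of weight $\lambda$. Then $L(m)\cong D(\lambda)$ as
$\tg[t]^\sigma$-modules, and $L(m)^*\cong A_\lambda$. In type $F_4^{(1)}$ we
also have $L(m)\cong M(\lambda)$.
\end{thm}

\begin{proof}
Theorem \ref{thm:A} and Proposition \ref{prop:upper} give a surjection
$D(\lambda)\to L(m)$ of $\hn$-modules which preserves the weights of $\g$. A
map of finite-dimensional $\g$-modules that commutes with a Borel subalgebra is
$\g$-linear. So the surjection is $\tg[t]^\sigma$-linear. If $\lambda$ has a
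single part, it is bijective by Lemma \ref{lem:block}.

In general, cut $m=m_1\cdots m_k$ into groups of consecutive factors whose
weights $\mu_1,\dots,\mu_k$ are the parts of $\lambda$. Each $m_j$ is a path
monomial. The exponents of $q$ in $m$ are monotone. Hence, when the fundamental
modules of $m$ are tensored in the order of the path or in the reverse order,
the highest weight vector generates $L_q(m)$ \cite{Cha02,Kas02}. The same order
works for each $m_j$. So $L_q(m)$ embeds in the tensor product of the
$L_q(m_j)$, matching highest weight vectors.

This embedding respects the lattices. Specialize it, and pass to associated
graded modules if $r>1$. We obtain a homomorphism
\[
 L(m)\longrightarrow\bigotimes_jL(m_j)\cong\bigotimes_jD(\mu_j)
\]
sending $u$ to the tensor product of the lowest weight vectors. Its image is
$D(\lambda)$. Thus $\dim L(m)\ge\dim D(\lambda)$, and the first surjection is
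bijective. For $r=1$ that surjection factors through $M(\lambda)$, by
Proposition \ref{prop:upper} and Lemma \ref{lem:ML}.
\end{proof}

\begin{cor}\label{cor:char}
The character of $L_q(\lambda)$ is the restriction of \eqref{eq:Dem} to the
Cartan subalgebra of $\g$, where $D(\lambda)=D(\bc,\mathbf n)$. If
$B_\lambda=\{b\in B(w_I)\mid\varepsilon_i^*(b)\le l_i\ (i\in I)\}$, then
\begin{gather*}
 \ch L_q(\lambda)=\sum_{b\in B_\lambda}e^{\lambda-|b|},\\
 [L_q(\lambda):V_q(\mu)]=\#\{b\in B_\lambda\mid |b|=\lambda-\mu,\
 \varepsilon_i(b)=0\ (i\in I)\}.
\end{gather*}
\end{cor}

\begin{proof}
The first assertion follows from \eqref{eq:samechar} and Theorem
\ref{thm:main}. The kernel of $\partial_i^{\,k+1}$ on $\C[\mc U]$ is spanned by
the $G^{\rm up}(b)$ with $\varepsilon_i^*(b)\le k$. The same holds for the left
derivations and $\varepsilon_i$ \cite{Kas93}. Hence $B_\lambda$ indexes a basis
of $A_\lambda\cong L(m)^*$, in which $G^{\rm up}(b)$ has weight $\lambda-|b|$.
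The generator $e_i$ acts on $A_\lambda$ as minus the left derivation. So the
highest weight vectors are spanned by the basis elements with
$\varepsilon_i(b)=0$ for all $i\in I$. Finally, finite-dimensional
$\g$-modules are self-dual.
\end{proof}

\subsection{The Mukhin--Young conjecture}

\begin{thm}\label{thm:limit}
Let $\emptyset\ne J\subset I$. Fix $l_i$ for $i\notin J$, and let
$l_j\to\infty$ for $j\in J$. Then
\[
 \lim e^{-\lambda}\ch L_q(\lambda)=
 \sum_{\substack{b\in B(w_I)\\ \varepsilon_i^*(b)\le l_i\ (i\in I\setminus J)}}
 e^{-|b|}.
\]
If $l_i=0$ for all $i\notin J$, this limit equals
\[
 \prod_{\beta\in\Delta_+}
 \left(\frac1{1-e^{-\beta}}\right)^{\max_{s\in J}(\beta,\nu_s)/r_\beta}.
\]
\end{thm}

\begin{proof}
Modulo $\delta$, every root of $\Phi_I$ lies in $\Delta_+$. So each value of
$|b|$ occurs finitely often in $B(w_I)$, and the first formula follows from
Corollary \ref{cor:char}.

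For the second formula, we may compute the limit along
$\lambda=k\sum_{s\in J}\nu_s$. Apply Proposition \ref{prop:BS} to the subchain
of $\bc_0$ formed by the $\nu_s$ with $s\in J$. It shows that
$A_\lambda=D(\lambda)^*$ consists of the $f\in\C[N(w_J)]$ with
$\pol_\gamma(f)\le N_\gamma$ for all $\gamma\in\Phi_J$. Here $N_\gamma\ge k$.
Hence the increasing union of the $A_\lambda$ is the polynomial ring
$\C[N(w_J)]$. Its generators have the degrees \eqref{eq:PhiJ}, which gives the
product.
\end{proof}

In type $F_4^{(1)}$ the exponent is $\max_{s\in J}[\beta]_s$, so \eqref{eq:MY}
holds. Together with \cite{Nao13,LN16} and \cite[Corollary 5.6]{MY14}, this
proves Conjectures 6.1 and 6.3 of \cite{MY14}.

\begin{ex}
In type $F_4^{(1)}$ with $J=I$, the exponents $1,2,3,4$ occur for $10,9,2,3$
roots, respectively. So the least affinization of a generic Verma module has
the normalized character of a polynomial ring in $\ell(w_I)=46$ variables.

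For $\lambda=\omega_3+\omega_4$, the graded limit is a Demazure module of level
one, of dimension $299\cdot26-1703=6071$. The root $[1222;1]$ lies in
$\Phi(\lambda)$ but not in $\Phi(\omega_3)\cup\Phi(\omega_4)$. Hence the map
$D(\lambda)\to D(\omega_3)\otimes D(\omega_4)$ is not injective. This shows
that the mixed part $\omega_3+\omega_4$ is needed in the definition of
$D(\lambda)$.
\end{ex}

\subsection{Further discussion}
We have not treated type $A_{2n}^{(2)}$. Untwisted diagrams with a branch point
lie outside the conjecture of \cite{MY14}; see \cite{Nao14,MP11} for work on
them. In the twisted types, $L(m)$ is built from an untwisted classical limit.
Our results on twisted quantum modules therefore concern their classification
and their structure over $U_q(\g)$. Finally, Theorem \ref{thm:main} is a
statement at $q=1$. It would be interesting to define the action of the quantum
loop algebra directly on the quantum analogue of $A_\lambda$, in the spirit of
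\cite{JKP23,JKP25,Jan25}.

\end{document}
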